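\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diverge}{div}

\newtheorem{lem}{Lemma}[section]
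\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\title[Non-resistive MHD in a strong field parallel to no-slip walls]
{Anisotropic decay and global large solutions of viscous non-resistive MHD in a strong field parallel to no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a viscous, incompressible, perfectly conducting fluid in a three-dimensional slab or straight pipe with no-slip walls. The fluid is threaded by a uniform magnetic field of strength $m$ parallel to the walls. Global solutions in a layer were known for a field that crosses the walls, and for a parallel field in $2D$. The parallel case in $3D$ was left open by Tan and Wang (\emph{SIAM J. Math. Anal.} 50 (2018)), even for small data. We construct a unique global strong solution for every localized perturbation that vanishes on the walls and has size at most $\ep_0m^{1/60}$. Arbitrarily large data are therefore allowed once the field is strong enough. No admissibility condition is imposed on the field lines, and the Lipschitz norm of the velocity is then in general not integrable in time. Following an idea of Y. Wang for viscous surface waves, we let the top-order norm of the flow map grow and balance this growth exactly against the anisotropic decay of the velocity. The large data are carried by two Alfv\'en waves, whose interactions are shown to be weak.
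\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}
Let
\[
\Omega=\R\times\omega,\qquad x=(x_1,x_\perp),
\]
where the cross-section $\omega\subset\R^2$ is either a bounded smooth domain or a strip $\R\times(0,d)$. Thus $\Omega$ is a pipe or a slab. The velocity $v$, the magnetic field $B$ and the total pressure $P$ of a viscous, non-resistive fluid in $\Omega$ obey
\begin{equation}\label{mhd}
\begin{cases}
\dt v+v\cdot\nabla v-\nu\Delta v+\nabla P=B\cdot\nabla B&\text{in }\Omega\\
\dt B+v\cdot\nabla B=B\cdot\nabla v&\text{in }\Omega\\
\diverge v=\diverge B=0&\text{in }\Omega\\
v=0&\text{on }\p\Omega\\
(v,B)|_{t=0}=(v_0,me_1+h_0).
\end{cases}
\end{equation}
The constant $m>0$ is the strength of the background field, and we write $B=me_1+h$. The substitution $(v,B,P)\mapsto(v/\nu,B/\nu,P/\nu^2)(t/\nu,x)$ normalizes the viscosity, so from now on $\nu=1$.

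We assume that
\begin{equation}\label{comp}
\diverge v_0=\diverge h_0=0\ \text{ in }\Omega,\qquad v_0=h_0=0\ \text{ on }\p\Omega .
\end{equation}
If $B$ is tangent to a no-slip wall, then $\dt B=0$ there. For tangential fields the boundary condition on $h_0$ is therefore necessary for $B$ to converge uniformly to $me_1$.

\subsection{Reformulation in Lagrangian coordinates}
Set
\[
D:=m\p_1,\qquad \p_\pm:=\dt\pm D,\qquad \Box:=\p_+\p_-=\dt^2-D^2 .
\]
As in \cite{LXZ,XZ}, we label the particles so that the field lines become straight. Lemma \ref{l:data} provides a volume preserving map $X_0=Id+\eta_0$ of $\Omega$ with $DX_0=(me_1+h_0)\circ X_0$. Let $X=Id+\eta$ solve $\dt X=v(t,X)$, $X(0)=X_0$. The field is frozen into the fluid, so $B\circ X=DX$ at all times.

Let $\cA$ be the cofactor matrix of $\nabla X=(\p_jX_i)$. For any $\eta$, volume preserving or not,
\begin{equation}\label{piola}
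\p_j\cA_{ij}=0,\qquad \p\det\nabla X=\diverge(\cA^T\p\eta)\quad\text{for }\p=\dt,\,D .
\end{equation}
With $u:=\dt\eta=v\circ X$ and $p:=P\circ X$, the system \eqref{mhd} turns into
\begin{equation}\label{lag}
\begin{cases}
\Box\eta-\p_j\big((\cA^T\cA)_{jk}\p_ku\big)+\cA\nabla p=0&\text{in }\Omega\\
\det(I+\nabla\eta)=1&\text{in }\Omega\\
\eta=0&\text{on }\p\Omega\\
(\eta,u)|_{t=0}=(\eta_0,u_0).
\end{cases}
\end{equation}
We normalize $\eta_0\to0$ as $y_1\to-\infty$. At the other end $\eta_0$ tends to
\begin{equation}\label{etaplus}
\eta_+(y_\perp):=\frac1m\int_\R h_0(X_0(y_1,y_\perp))\,dy_1 ,
\end{equation}
the net displacement of a field line that passes through the perturbation. In general $\eta_+\not\equiv0$, even for $h_0\in C_c^\infty(\Omega)$, and then $\eta_0\notin L^2(\Omega)$.

\subsection{Previous results}
We recall only the work on incompressible flows near a uniform field that is closest to our problem.

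In the whole space, small global solutions were constructed by Lin, Xu and Zhang \cite{LXZ} in $2D$ and by Xu and Zhang \cite{XZ} in $3D$. Both papers assume the admissibility condition $\eta_+\equiv0$. It was removed by Ren, Wu, Xiang and Zhang \cite{RWXZ} in $2D$ and by Abidi and Zhang \cite{AZ} in $3D$. Decay rates were studied further by Deng and Zhang \cite{DZ}.

With no-slip walls the direction of the field matters. Tan and Wang \cite{TW} proved global well-posedness for small data in a $3D$ slab when the field is vertical. Every field line is then tied to the walls, a Poincar\'e inequality holds along the field, and the solution decays almost exponentially. For a field parallel to the walls, Ren, Xiang and Zhang \cite{RXZ} solved the small data problem in a $2D$ strip. Tan and Wang noted that their proof depends on the vertical component of the field, and they proposed the remaining cases, as well as curved walls, for further study. The more recent $3D$ result of Gao, Wu, Yao and Yin \cite{GWYY} uses a slip condition and keeps part of the resistivity.

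The regularizing effect of a strong field goes back to Bardos, Sulem and Sulem \cite{BSS}, who used the separation of counter-propagating Alfv\'en waves in ideal MHD. See \cite{HXY,CL,WZ} for extensions with small dissipation. For the viscous non-resistive system, large solutions in a strong field were obtained by Zhang \cite{Z} in $\R^2$, and by Jiang and Jiang \cite{JJ} in a layer whose walls are crossed by the field.

To our knowledge, no global existence result was available for \eqref{mhd} in $3D$ with no-slip walls parallel to the field. The purpose of this paper is to prove one, for slabs and for pipes of any cross-section, for large data and without the admissibility condition. The guiding idea comes from a different problem. It is the method by which Wang \cite{W} treated viscous surface waves without surface tension when the decay of the velocity is not integrable, refining the two-tier energy method of Guo and Tice \cite{GT}.

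\section{Main results}

\subsection{Statement of the results}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{mhd} with
\[
v\in L^2(0,T;H^2),\qquad h\in L^\infty(0,T;H^1),\qquad \dt v,\ \dt h,\ \nabla P\in L^2(0,T;L^2).
\]
We measure the data by
\[
M:=\norm{\br{x_1}v_0}_{H^3}+\norm{\br{x_1}h_0}_{H^5},
\]
and we denote by $\lambda>0$ the bottom of the spectrum of the Dirichlet Laplacian in $\Omega$.

\begin{thm}\label{main}
There is $\ep_0>0$, depending only on $\omega$, with the following property. Let $m\ge1$, let $(v_0,h_0)$ satisfy \eqref{comp}, and suppose that
\begin{equation}\label{small}
\ep:=m^{-1/60}M\le\ep_0 .
\end{equation}
Then \eqref{mhd} has a global strong solution, and $(v,h,\nabla P)$ is unique among strong solutions on every interval $[0,T]$. For all $t\ge0$,
\begin{align}\label{decay}
&(1+t)^{1/4}\norm{(v,h)(t)}_{H^1}+(1+t)^{1/2}\norm{(v,h)(t)}_{L^\infty}\nonumber\\
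&\quad+(1+t)^{1/4}\norm{v}_{L^2(t,2t+1;H^2)}+\int_t^{2t+1}\norm{\nabla v(s)}_{L^\infty}ds\ls\ep\big(1+m^{1/8}e^{-\lambda t/4}\big),
\end{align}
and the Lagrangian displacement satisfies $\norm{\nabla\eta(t)}_{L^\infty}\ls\ep$.
\end{thm}

The last term on the left of \eqref{decay} says that $\norm{\nabla v}_{L^\infty}$ decays like $1/t$ on average. This cannot be improved to an integrable rate.

\begin{thm}\label{sharp}
If $\eta_+\not\equiv0$, then the solution in Theorem \ref{main} satisfies
\[
\int_0^\infty\norm{v(t)}_{L^\infty}dt=\int_0^\infty\norm{\nabla v(t)}_{L^\infty}dt=\infty .
\]
\end{thm}

\begin{remark}
For a general viscosity the hypotheses read $m\ge\nu$ and $M\le\ep_0\nu^{59/60}m^{1/60}$. Hence, for every $\nu>0$ and all solenoidal $v_0,h_0\in C_c^\infty(\Omega)$, the solution is global when $m$ is large. A dilation of space, which only changes $\omega$, reduces any $m>0$ to $m=\nu$. So the theorem also solves the small data problem for every field strength. We have not tried to optimize the exponent $1/60$.
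\end{remark}

\begin{remark}
Let $h_0=\chi(x_1)(0,\nabla^\perp\psi(x_\perp))$, where $\chi\in C_c^\infty(\R)$, $\int\chi=1$ and $0\ne\psi\in C_c^\infty(\omega)$. Then $\eta_+$ is the displacement under the flow of $\nabla^\perp\psi$ at time $1/m$. It is not identically zero for large $m$, so Theorem \ref{sharp} applies.
\end{remark}

\subsection{Strategy of the proof}
Let $A$ be the Stokes operator. The linearization of \eqref{lag} is
\[
\dt^2w+A\dt w-D^2w=f .
\]
Its slow part is the semigroup $e^{tD^2A^{-1}}$, which diffuses along the field and does not smooth. It is bounded on the domain of $A^{r/2}$, but for $r>5/2$ this domain carries extra boundary conditions that the nonlinear terms do not respect. We therefore stay below $H^{5/2}$ and use maximal regularity in place of high-order energies, in the spirit of \cite{DM}. Two difficulties remain.

The first is the long-time behavior. By Theorem \ref{sharp}, one cannot keep $\nabla\eta$ small by integrating $\nabla u$. Wang \cite{W} met the same obstacle for the free surface. He allowed the top-order norm of the geometry to grow algebraically, and he closed the estimates with time weights, using that the velocity decays faster in certain directions. We follow this plan. We first subtract a diffusing step $\bar\eta$ that joins $0$ to $\eta_+$, much as in the theory of viscous contact waves \cite{HuXY}. The remainder $\zeta$ then behaves like
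\[
\norm{\zeta}_{H^2}\ls t^{1/4},\qquad\norm{\dt\zeta}_{H^2}\ls t^{-3/4},
\]
and each derivative along the field is worth a factor $t^{-1/2}$. An anisotropic Sobolev inequality thus gains $t^{-1/4}$ in $L^\infty$. It follows that $\nabla\zeta$ is bounded, that $\nabla\dt\zeta=O(1/t)$, and that the top-order product $\nabla^2\zeta\,\nabla\dt\zeta$ has size $t^{1/4}t^{-1}$, exactly that of the linear terms. The norms \eqref{norm} encode this balance uniformly in $m$.

The second difficulty is the size of the data. Neither $\dt^2\eta$ nor $D^2\eta$ is bounded uniformly in $m$, and only $\Box\eta$ is. Accordingly we differentiate the volume constraint once in each Alfv\'en direction. When $\det\nabla X=1$,
\[
\p_+(\cA^T\p_-\eta)=\cA^T\big(\p_-(\p_+\eta)-(\p_-\eta\cdot\cA\nabla)\p_+\eta\big).
\]
The bracket is Alinhac's good unknown \cite{Al}, the other ingredient of \cite{W}, formed here for the derivative $\p_-$ of $\p_+\eta$. We need it only in this algebraic form; see the term $H$ in \eqref{FGH}. Its correction term couples waves that travel in opposite directions, which is the null structure used in \cite{BSS}. We place the bulk of the data in two explicit damped Alfv\'en waves $\phi$, and show that every nonlinear term containing $\phi$ gains $m^{-1/4}$. The remainder in $\eta=\bar\eta+\phi+\zeta$ is then found by a single contraction argument on $[0,\infty)$.

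\subsection{Notation}
Repeated indices are summed, $\br{z}=(1+|z|^2)^{1/2}$, and $\tau:=1+t$ throughout. Function spaces are over $\Omega$ unless stated otherwise. The constants $c,C>0$, and those implicit in $\ls$ and $\sim$, depend only on $\omega$. In particular they do not depend on $m$, on $t$ or on the data. We always assume that $m\ge1$ and that \eqref{small} holds with $\ep_0$ small.

Let $L^2_\sigma$ be the orthogonal complement in $L^2$ of the square integrable gradients, and let $\cP$ be the orthogonal projection onto it. Let $V=\{w\in H_0^1:\diverge w=0\}$. We write $L=-\Delta$ on $H^2\cap H_0^1$ and $A=-\cP\Delta$ on $H^2\cap V$. These operators are self-adjoint in $L^2$ and $L^2_\sigma$ respectively, and both are $\ge\lambda$. Let $\cQ$ be the projection of $H_0^1$ onto $V$ that is orthogonal for the Dirichlet integral, and let $\cR=I-\cQ$. All these operators commute with translations, and hence with Fourier multipliers, in $y_1$. The properties we need are collected in Appendix \ref{app}.

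\section{Preliminaries}

\subsection{Energy functionals}
Let $J_t=(1-\tau\p_1^2)^{1/2}$, with symbol $\rho_t=\br{\tau^{1/2}\xi_1}$. For $j=0,1,2$ define
\begin{equation}\label{norm}
\norm{f}_{j,t}:=\|J_t^{1/3}f\|_{H^{j+1/3}}+\|J_t^{2/3}f\|_{H^j}.
\end{equation}
We write $\cH^j$ for the space with norm $\norm{f}_{j,0}\sim\|J_0^{1/3}f\|_{H^{j+1/3}}$. Directly from the definition,
\begin{equation}\label{elem}
\norm{f}_{j+1,t}\sim\norm{f}_{j,t}+\norm{\nabla f}_{j,t},\qquad
\norm{f}_{j,0}\ls\norm{f}_{j,t}\ls\tau^{1/3}\norm{f}_{j,0}\ls\tau^{1/3}\norm{f}_{H^{j+1}}.
\end{equation}
Let $\abs{f}_t$ be the least constant such that $\norm{fg}_{j,t}\le\abs{f}_t\norm{g}_{j,t}$ for all $g$ and for $j=0,1$. Clearly $\abs{fg}_t\le\abs f_t\abs g_t$. Decay at the average rate $t^{-3/4}$ is measured by
\[
\norm{f}_{\cY^j}:=\sup_{T\ge0}\,(1+T)^{1/4}\Big(\int_T^{2T+1}\norm{f(t)}_{j,t}^2dt\Big)^{1/2}\le\sup_{t\ge0}\tau^{3/4}\norm{f(t)}_{j,t}.
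\]

Let $\E_{loc}$ be the class of vector fields $\zeta\in H^1_{loc}([0,\infty);\cH^2\cap H_0^1)$ with $\Box\zeta\in L^2_{loc}([0,\infty);\cH^0)$. We define
\begin{align*}
\cI(\zeta)&:=\norm{\zeta(0)}_{2,0}+\sum_\pm\norm{\p_\pm\zeta(0)}_{1,0},\\
\cD(\zeta)&:=\sup_{t\ge0}\tau^{1/4}\sum_\pm\norm{\p_\pm\zeta(t)}_{1,t}+\norm{\dt\zeta}_{\cY^2}+\norm{\Box\zeta}_{\cY^0},\\
\norm{\zeta}_\E&:=\sup_{t\ge0}\tau^{-1/4}\norm{\zeta(t)}_{2,t}+\cD(\zeta).
\end{align*}
The solution space $\X$ is the Banach space of pairs $\Theta=(\zeta,q)$, with $\zeta\in\E_{loc}$ and $q$ taken modulo functions of time, for which
\[
\norm{\Theta}_\X:=\norm\zeta_\E+\norm{\nabla q}_{\cY^0}<\infty .
\]
For a pair $\Psi=(\eta,p)$ in which $\eta$ need not be square integrable, we use
\[
\cG(\Psi):=\sup_{t\ge0}\abs{\nabla\eta(t)}_t+\cD(\eta)+\norm{\nabla p}_{\cY^0}.
\]

\subsection{Anisotropic product estimates}
The factor $\tau^{-1/4}$ in the next lemma is what offsets the growth allowed in $\norm\cdot_\E$.

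\begin{lem}\label{l:prod}
It holds that
\begin{align}
\abs f_t+\norm f_{L^\infty}&\ls\tau^{-1/4}\norm f_{1,t},\label{prod1}\\
\abs f_t&\ls\norm f_{W^{2,\infty}}+\tau^{1/2}\norm{\p_1f}_{W^{2,\infty}}.\label{prod2}
\end{align}
In particular, $\cG(\Theta)\ls\norm\Theta_\X$.
\end{lem}

\begin{proof}
Apply a Sobolev extension operator for $\omega$ on each cross-section. This extension commutes with $J_t$, so we may work in $\R^3$. There
\[
\norm f_{j,t}\sim\|k^jW\hat f\|_{L^2},\qquad k=\br\xi,\quad\rho=\rho_t,\quad W=\rho^{1/3}(k+\rho)^{1/3}.
\]
Let $\xi=\xi'+\xi''$, and mark values at $\xi'$ and $\xi''$ by primes. Put $k_*=\min(k',k'')$ and $\rho_*=\min(\rho',\rho'')$. Since $\min(k'+\rho',k''+\rho'')\ge k_*^{1/4}\rho_*^{3/4}$, the triangle inequality gives
\[
\rho\le\frac{2\rho'\rho''}{\rho_*},\qquad k+\rho\le\frac{2(k'+\rho')(k''+\rho'')}{k_*^{1/4}\rho_*^{3/4}}.
\]
Together with $k_*\le k'$, this yields
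\[
W\ls k'W'\,W''\rho_*^{-7/12}k_*^{-13/12}.
\]
Moreover, uniformly in $\xi$,
\[
\int\rho_*^{-7/6}k_*^{-13/6}d\xi'\le\int\big((\rho')^{-7/6}+(\rho'')^{-7/6}\big)d\xi_1'\int\big(\br{\xi'_\perp}^{-13/6}+\br{\xi''_\perp}^{-13/6}\big)d\xi_\perp'\ls\tau^{-1/2}.
\]
The Cauchy--Schwarz inequality in $\xi'$ now shows that $\norm{fg}_{0,t}\ls\tau^{-1/4}\norm f_{1,t}\norm g_{0,t}$. Applying this to both terms of $\nabla(fg)$ gives the case $j=1$. Also $kW\ge\rho^{7/12}k^{13/12}$, so $\|\hat f\|_{L^1}\ls\tau^{-1/4}\norm f_{1,t}$. This proves \eqref{prod1}.

By the Leibniz rule, multiplication by $f$ is bounded for the three norms $\norm g_{L^2}$, $\norm{J_tg}_{L^2}$ and $\norm{J_tg}_{H^1}$, with bound $C(\norm f_{W^{1,\infty}}+\tau^{1/2}\norm{\p_1f}_{W^{1,\infty}})$. These norms correspond to the Fourier weights $1$, $\rho$ and $\rho k$. Interpolation gives the same bound for the weights $\rho^{2/3}$ and $(\rho k)^{1/3}$, and hence for $\norm\cdot_{0,t}$. One more use of the Leibniz rule proves \eqref{prod2}.
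\end{proof}

\subsection{The initial labels}

\begin{lem}\label{l:data}
There is a volume preserving diffeomorphism $X_0=Id+\eta_0$ of $\bar\Omega$ such that
\[
D\eta_0=h_0\circ X_0,\qquad\eta_0|_{\p\Omega}=0,\qquad\lim_{y_1\to-\infty}\eta_0=0,\qquad\norm{\eta_0}_{W^{3,\infty}}\ls M/m .
\]
The fields $u_0:=v_0\circ X_0$ and $b_0:=D\eta_0$ belong to $H^1_0$ and satisfy $\cA_0^Tu_0,\ \cA_0^Tb_0\in V$, where $\cA_0$ is the cofactor matrix of $\nabla X_0$. For $f\in\{u_0,b_0\}$ and every symbol $n(\xi_1)$,
\begin{equation}\label{lowfreq}
\norm f_{H^3}\ls M,\qquad\norm{n(-i\p_1)f}_{H^3}\ls M\norm n_{L^2(\R)}.
\end{equation}
\end{lem}

\begin{proof}
Extend $g=h_0/m$ to $\R^3$ on each cross-section, and let $\gamma(s)$ be the supremum of $\abs{\nabla^jg(x)}$ over $j\le3$ and $\abs{x_1-s}\le1$. The embedding $H^5\subset C^3$ on slices of bounded length, and the weight $\br{x_1}$, give $\norm\gamma_{L^1\cap L^\infty}\ls M/m\le\ep_0$. Consider
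\begin{equation}\label{ode}
\eta_0(y_1,y_\perp)=\int_{-\infty}^{y_1}g\big((s,y_\perp)+\eta_0(s,y_\perp)\big)\,ds .
\end{equation}
The right side is a $C^3$ function of $y_\perp\in\R^2$ and of $\eta_0(\cdot,y_\perp)$ in the unit ball of $C_b(\R)$. Its derivatives of order at most three are $O(M/m)$. The contraction principle with parameters gives a unique solution, whose $y_\perp$-derivatives up to order three are $O(M/m)$. The other derivatives are estimated from $\p_1\eta_0=g\circ X_0$. By \eqref{ode}, $\eta_0$ and $\nabla\eta_0$ tend to zero as $y_1\to-\infty$. By uniqueness, $\eta_0=0$ for $y_\perp\in\p\omega$.

We use the following fact here and again in Section \ref{s:proof}.
\begin{equation}\label{diffeo}
\text{If $\eta\in C^1(\bar\Omega)$, $\eta|_{\p\Omega}=0$ and $\abs{\nabla\eta}\le\tfrac12$, then $Id+\eta$ is a diffeomorphism of $\bar\Omega$.}
\end{equation}
Indeed, the extension of $\eta$ by zero is a contraction of $\R^3$. So $Id+\eta$ is a bi-Lipschitz bijection of $\R^3$ that fixes every point outside $\Omega$.

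Since $\diverge g=0$ in $\Omega$, Liouville's formula shows that $\det\nabla X_0$ is independent of $y_1$, and so it equals $1$. Consequently $\diverge(\cA_0^Tu_0)=(\diverge v_0)\circ X_0=0$, and likewise for $b_0$. The chain rule gives $\norm{\br{y_1}f}_{H^3}\ls M$. Hence, for $\abs\alpha\le3$, the Fourier transform of $\p^\alpha f$ in $y_1$ is bounded by $CM$ in $L^\infty(\R;L^2(\omega))$. This proves \eqref{lowfreq}.
\end{proof}

\subsection{Perturbed linear form and nonlinear estimates}
For $\Psi=(\eta,p)$ and $u=\dt\eta$ we put
\begin{equation}\label{FGH}
\begin{split}
F&:=\p_j\big((\cA^T\cA-I)_{jk}\p_ku\big)+(I-\cA)\nabla p,\\
G&:=(I-\cA^T)u,\\
H&:=\p_+\big((I-\cA^T)\p_-\eta\big)=(I-\cA^T)\Box\eta-(\p_+\cA)^T\p_-\eta .
\end{split}
\end{equation}
The first equation of \eqref{lag} is $\Box\eta-\Delta u+\nabla p=F$. By \eqref{piola}, the second amounts to $\diverge u=\diverge G$, and $\diverge G=(\delta_{ij}-\cA_{ij})\p_ju_i$. We write $\cF(\Psi)=(F,G,\diverge G,H)$, normed in $\cY:=\cY^0\times\cY^1\times\cY^1\times\cY^0$. All these terms are built from three bilinear expressions. For $\Psi'=(\eta',p')$ let
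\begin{equation}\label{Ndef}
\cN(\Psi,\Psi'):=\norm{\nabla\eta\otimes(\dt\eta',\nabla\dt\eta')}_{\cY^1}+\norm{\nabla\eta\otimes(\Box\eta',\nabla p')}_{\cY^0}+\norm{\nabla\p_+\eta\otimes\p_-\eta'}_{\cY^0}.
\end{equation}
This is a seminorm in each argument.

\begin{lem}\label{l:nonlin}
It holds that
\begin{equation}\label{N1}
\cN(\Psi,\Psi')\ls\cG(\Psi)\,\cG(\Psi').
\end{equation}
If $\abs{\nabla\eta}_t\le1$ and $\abs{\nabla\eta'}_t\le1$ for all $t$, then $\norm{\cF(\Psi)}_\cY\ls\cN(\Psi,\Psi)$ and
\begin{equation}\label{N2}
\norm{\cF(\Psi)-\cF(\Psi')}_\cY\ls\cN(\Psi-\Psi',\Psi)+\cN(\Psi',\Psi-\Psi')+\cN(\Psi,\Psi)\,\cG(\Psi-\Psi').
\end{equation}
\end{lem}

\begin{proof}
For the first two terms of \eqref{Ndef}, the bound \eqref{N1} is the definition of $\abs\cdot_t$. For the third, \eqref{prod1} gives
\[
\norm{\nabla\p_+\eta\otimes\p_-\eta'}_{0,t}\ls\tau^{-1/4}\norm{\p_+\eta}_{1,t}\norm{\p_-\eta'}_{1,t}\le\tau^{-3/4}\cD(\eta)\cD(\eta').
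\]
The entries of $\cA-I$ are polynomials in $\nabla\eta$ without constant term. So each entry of $(\cA^T\cA-I)\nabla u$, $G$ and $\diverge G$ is a sum of terms $Q(\nabla\eta)N(\Psi,\Psi)$, where $Q$ is a polynomial and $N$ is an entry of the first tensor in \eqref{Ndef}. The same holds for $(I-\cA)\nabla p$ and $H$, with the second and third tensors. The difference of two such terms is
\[
\big(Q(\nabla\eta)-Q(\nabla\eta')\big)N(\Psi,\Psi)+Q(\nabla\eta')\big(N(\Psi-\Psi',\Psi)+N(\Psi',\Psi-\Psi')\big).
\]
The remaining assertions follow because $\abs\cdot_t$ is submultiplicative.
\end{proof}

\section{Linear evolution}

Let $\cL$ be $L$ or $A$. The self-adjoint operators $\cL$ and $-i\p_1$ commute. By the spectral theorem we may identify the underlying Hilbert space with some $L^2(d\mu)$, in such a way that $\cL$, $-i\p_1$ and $-iD$ become multiplication by real functions
\[
a\ge\lambda,\qquad\xi_1,\qquad\kappa=m\xi_1 .
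\]
By Lemma \ref{l:frac},
\begin{equation}\label{spec}
\norm f_{j,t}\sim\|a^{j/2}W_tf\|_{L^2(d\mu)},\qquad W_t:=\rho_t^{1/3}(a^{1/2}+\rho_t)^{1/3}.
\end{equation}
Here and in the next proposition, it is understood that $f\in H^1_0$ when $j\ge1$, and that all fields lie in $L^2_\sigma$ when $\cL=A$.

\begin{prop}\label{p:lin}
Let $w(0)\in\cH^2\cap H_0^1$, $\dt w(0)\in\cH^1\cap H_0^1$ and $f\in\cY^0$ be given. Then the equation $\Box w+\cL\dt w=f$ has a unique solution $w\in\E_{loc}$, and
\begin{equation}\label{lin}
\norm w_\E\ls\cI(w)+\norm f_{\cY^0}.
\end{equation}
In particular, every $\zeta\in\E_{loc}$ satisfies
\begin{equation}\label{embed}
\norm\zeta_\E\ls\cI(\zeta)+\norm{\dt\zeta}_{\cY^2}+\norm{\Box\zeta}_{\cY^0}.
\end{equation}
\end{prop}

\begin{proof}
In the spectral representation the equation is the family of ordinary differential equations $w''+aw'+\kappa^2w=f$. It suffices to estimate their solution.

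\emph{Step 1: the kernel.} Let $K$ solve the homogeneous equation with $K(0)=0$ and $K'(0)=1$. Put
\[
\beta:=\min(a,\kappa^2/a),\qquad\Gamma_\theta(t):=a^\theta e^{-cat}+\beta^\theta e^{-c\beta t}.
\]
We claim that, for a small $c>0$,
\begin{equation}\label{kernel}
a\abs K\ls\Gamma_0,\qquad a^{1/2}\big(\abs{K'}+\abs{\kappa K}\big)\ls\Gamma_{1/2},\qquad a\abs{K'}\ls\Gamma_1 .
\end{equation}
If $\abs\kappa\le a/4$, then $K=(e^{-r_2t}-e^{-r_1t})/(r_1-r_2)$ with $r_1\sim r_1-r_2\sim a$ and $r_2=\kappa^2/r_1\sim\beta$. Since $\abs\kappa a^{-1/2}=\beta^{1/2}$ and $\beta\le a$, the claim follows. If $\abs\kappa>a/4$, let $e=(K')^2+\kappa^2K^2+\frac a9KK'$. Then $e\sim(K')^2+\kappa^2K^2$. From $a\abs{KK'}\le\frac12\kappa^2K^2+8(K')^2$ we get $e'\le-a(K')^2-\frac a{18}\kappa^2K^2$. Hence $a\abs K+\abs{\kappa K}+\abs{K'}\ls e^{-cat}$, which again gives \eqref{kernel}.

\emph{Step 2: the weight.} For $0\le s\le t$ we have $\rho_t\le(\tau/(1+s))^{1/2}\rho_s$, and so
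\begin{equation}\label{near}
W_t\le\Big(\frac\tau{1+s}\Big)^{1/3}W_s .
\end{equation}
When $1+s\le\tau/2$, we claim the better bound
\begin{equation}\label{far}
W_t\,\Gamma_\theta(t-s)\ls\tau^{-\theta}\Big(\frac\tau{1+s}\Big)^{1/6}W_s,\qquad\theta=0,\tfrac12,1 .
\end{equation}
Here $t-s\ge\tau/2$. Since $a\ge\lambda$, we have $a^\theta e^{-ca\tau/2}\ls\tau^{-\theta-1}$. So \eqref{near} suffices for the first term of $\Gamma_\theta$, and also for the second when $\beta=a$. If $\beta=\kappa^2/a$, then $m\ge1$ gives
\[
\rho_t^2\le1+\tau\kappa^2\ls a(1+\beta\tau),\qquad\text{whence}\qquad W_t\ls\Big(\frac\tau{1+s}\Big)^{1/6}(1+\beta\tau)^{1/6}W_s .
\]
As $(1+\beta\tau)^{1/6}\beta^\theta e^{-c\beta\tau/2}\ls\tau^{-\theta}$, this proves \eqref{far}.

\emph{Step 3: zero initial data.} Now $w=K*f$, and we may assume $\norm f_{\cY^0}=1$. Let
\[
g_\theta(t):=W_t\int_0^t\Gamma_\theta(t-s)\abs{f(s)}ds .
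\]
By \eqref{spec} and \eqref{kernel}, the quantities $\norm w_{2,t}$, $\norm{\p_\pm w}_{1,t}$ and $\norm{\dt w}_{2,t}$ are bounded by $C\norm{g_\theta(t)}_{L^2(d\mu)}$ with $\theta=0,\frac12$ and $1$ respectively. Split $g_\theta=g_\theta^{far}+g_\theta^{near}$, according to whether or not $1+s\le\tau/2$.

On the interval $2^n\le1+s\le2^{n+1}$, the Cauchy--Schwarz inequality bounds the integral of $(1+s)^{-1/6}\norm{f(s)}_{0,s}$ by $2^{n(-1/6+1/2-1/4)}=2^{n/12}$. Therefore \eqref{far} gives
\begin{equation}\label{gfar}
\|g_\theta^{far}(t)\|_{L^2(d\mu)}\ls\tau^{1/6-\theta}\int_0^t(1+s)^{-1/6}\norm{f(s)}_{0,s}ds\ls\tau^{1/4-\theta}.
\end{equation}
In $g_\theta^{near}$ we may replace $W_t$ by $W_s$, by \eqref{near}. For $\theta=0,\frac12$ we have $\norm{\Gamma_\theta}_{L^2(0,\tau)}\ls\tau^{1/2-\theta}$. The Cauchy--Schwarz inequality in $s$ then shows that $g_\theta^{near}$ obeys \eqref{gfar} as well. For $\theta=1$ we have $\norm{\Gamma_1}_{L^1(0,\infty)}\ls1$. If $T\le t\le2T+1$, only times with $(1+T)/2\le1+s\le2(1+T)$ enter $g_1^{near}(t)$. Young's inequality in time, followed by integration in $\mu$, thus yields
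\[
\norm{g_1^{near}}_{L^2(T,2T+1;L^2(d\mu))}\ls(1+T)^{-1/4}.
\]
Finally $\Box w=f-\cL\dt w$. This proves \eqref{lin} for zero data.

\emph{Step 4: general data.} Let $w^0$ be the homogeneous solution with the given data. It satisfies
\[
\frac d{dt}\big(a|\dt w^0|^2+a\kappa^2|w^0|^2\big)+2a^2|\dt w^0|^2=0 .
\]
Multiply by $W_0^2$ and integrate. This bounds $\p_\pm w^0$ in $L^\infty(0,1;\cH^1)$ and $\dt w^0$ in $L^2(0,1;\cH^2)$ by $C\cI(w)$, and hence also $w^0$ in $L^\infty(0,1;\cH^2)$. Let $\chi(t)$ be smooth, equal to $1$ near $0$ and equal to $0$ for $t\ge1$. Then $\norm{\chi w^0}_\E\ls\cI(w)$. Step 3 applies to $w-\chi w^0$, whose source term is $f-\chi''w^0-2\chi'\dt w^0-\chi'\cL w^0$. This completes the proof of \eqref{lin}.

To obtain \eqref{embed}, take $\cL=L$ and $f=\Box\zeta+L\dt\zeta$.
\end{proof}

\section{Alfv\'en waves}

\subsection{The approximate solution}
The slow part of the approximate solution is the Gaussian average of $\eta_0$ along the field,
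\[
\bar\eta(t):=e^{\tau D^2}\eta_0,\qquad\bar\Psi:=(\bar\eta,0).
\]
It vanishes on $\p\Omega$.

\begin{lem}\label{l:slow}
It holds that $\cG(\bar\Psi)\ls m^{-1/2}M\le m^{-1/4}\ep$.
\end{lem}

\begin{proof}
The Gaussian has width $m\tau^{1/2}\ge\tau^{1/2}$. So \eqref{prod2} and Lemma \ref{l:data} give $\abs{\nabla\bar\eta}_t\ls M/m$. Next,
\[
D\bar\eta=e^{\tau D^2}b_0,\qquad\dt\bar\eta=D^2\bar\eta=De^{\tau D^2}b_0,\qquad\dt^2\bar\eta=D^3e^{\tau D^2}b_0 .
\]
By \eqref{lowfreq}, for $0\le j\le3$,
\[
\|D^je^{\tau D^2}b_0\|_{2,t}\ls M\|\rho_t^{2/3}\kappa^je^{-\tau\kappa^2}\|_{L^2(d\xi_1)}\ls Mm^{-1/2}\tau^{-1/4-j/2}.
\]
This bounds $\cD(\bar\eta)$.
\end{proof}

To define the fast part, let $\Pi$ be the spectral projection of $(A,-i\p_1)$ onto the set
\[
\{a\le m^{1/20},\ \abs\kappa\ge m^{1/2}\}.
\]
The set is even in $\kappa$, so $\Pi$ preserves real fields. On its range $D^{-1}$ has norm at most $m^{-1/2}$, and $AD^{-1}$ has norm at most $1$. Put
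\[
Z^\pm(t):=e^{\pm tD}e^{-tA/2}\Pi\cQ(u_0\pm b_0),\qquad\phi:=\tfrac12D^{-1}(Z^+-Z^-),\qquad\nabla\pi:=(A+\Delta)\dt\phi ,
\]
and let $\Phi:=(\phi,\pi)$. Note that $A+\Delta=(I-\cP)\Delta$ does map into gradients. Differentiation gives
\begin{equation}\label{phieq}
\p_\mp Z^\pm=-\tfrac12AZ^\pm,\qquad\p_\pm\phi=Z^\pm-\tfrac12A\phi,\qquad\Box\phi-\Delta\dt\phi+\nabla\pi=-\tfrac14A^2\phi .
\end{equation}

Set
\[
S:=m^{1/8}\ep\ge m^{1/10}M .
\]
By Lemma \ref{l:frac}, $\norm{A\cQ(u_0\pm b_0)}_{L^2}\ls M$. Hence
\begin{equation}\label{Zbound}
\norm{A^3Z^\pm(t)}_{L^2}+m^{1/2}\norm{A^3\phi(t)}_{L^2}\ls Se^{-\lambda t/2}.
\end{equation}
Lemma \ref{l:stokes} gives $\norm w_{H^2}\ls\norm{Aw}_{L^2}$ and $\norm w_{H^4}\ls\norm{A^2w}_{L^2}$. In particular
\begin{equation}\label{phismall}
\norm{\phi(t)}_{H^4}+\norm{A\phi(t)}_{H^4}+\norm{A^2\phi(t)}_{H^2}\ls m^{-1/2}Se^{-\lambda t/2}.
\end{equation}
For $\sigma=\pm1$, let us call $f$ a \emph{wave of direction $\sigma$} if
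\[
\norm{f(t)}_{H^2}+\norm{(\dt+\sigma D)f(t)}_{H^2}\ls Se^{-\lambda t/2}.
\]
By \eqref{phieq} and \eqref{Zbound}, the fields $AZ^\pm$ and $\nabla^jZ^\pm$, $j\le2$, are waves of direction $\mp1$. This remains true with $AD^{-1}Z^\pm$ in place of $Z^\pm$. Consequently,
\begin{equation}\label{waves}
\text{each of $\ \dt\phi,\ \nabla\dt\phi,\ \nabla^2\dt\phi,\ \Box\phi,\ \nabla\pi\ $ is a sum of two waves.}
\end{equation}
Combining these facts with \eqref{elem} and \eqref{prod1}, we obtain
\begin{equation}\label{Phi}
\norm\Phi_\X\ls S,\qquad\sup_{t\ge0}\big(\abs{\nabla\phi}_t+\norm{\nabla\phi}_{L^\infty}\big)+\norm{A^2\phi}_{\cY^0}\ls m^{-1/2}S\le\ep .
\end{equation}

What is left of the data is small. Define
\[
\zeta_0:=\eta_0-\bar\eta(0)-\phi(0),\qquad\zeta_1:=u_0-\dt\bar\eta(0)-\dt\phi(0).
\]

\begin{lem}\label{l:rest}
The fields $\zeta_0,\zeta_1$ belong to $H^1_0$, and $\norm{\zeta_0}_{2,0}+\sum_\pm\norm{\zeta_1\pm D\zeta_0}_{1,0}\ls\ep$.
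\end{lem}

\begin{proof}
All the terms vanish on $\p\Omega$. We have $\eta_0-\bar\eta(0)=n(-i\p_1)b_0$, where $n=(1-e^{-\kappa^2})/(i\kappa)$ is the Fourier transform of an integrable kernel. Since $\norm n_{L^2(d\xi_1)}\ls m^{-1/2}$, the bound for $\zeta_0$ follows from \eqref{lowfreq} and \eqref{phismall}.

Let $f=u_0\pm b_0$. By \eqref{phieq},
\[
\zeta_1\pm D\zeta_0=\cR f+(I-\Pi)\cQ f-\p_\pm\bar\eta(0)+\tfrac12A\phi(0).
\]
The last two terms are $O(\ep)$ in $\cH^1$, by Lemma \ref{l:slow} and \eqref{phismall}. Since $\cA_0^Tf\in V$, we have $\cR f=\cR((I-\cA_0^T)f)$, and so $\norm{\cR f}_{H^2}\ls M^2/m\le\ep$. The part of $\cQ f$ with $\abs\kappa<m^{1/2}$, that is, with $\abs{\xi_1}<m^{-1/2}$, is $O(m^{-1/4}M)$ in $H^2$ by \eqref{lowfreq}. The part with $a>m^{1/20}$ is bounded in $\cH^1$ by
\[
C\|1_{\{a>m^{1/20}\}}A^{2/3}J_0^{1/3}\cQ f\|_{L^2}\ls m^{-1/60}\|A\cQ J_0^{1/3}f\|_{L^2}\ls m^{-1/60}M=\ep .\qedhere
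\]
\end{proof}

\subsection{A transversality estimate}
The next lemma is a form of the classical $L^2$ estimate for products of transversal waves; compare \cite{KM}.

\begin{lem}\label{l:null}
Let $I$ be a time interval of length one, and let $\sigma_1\ne\sigma_2$ belong to $\{-1,0,1\}$. Then
\[
\norm{fg}_{L^2(I;\cH^0)}\ls m^{-1/2}\norm{\big(f,(\dt+\sigma_1D)f\big)}_{L^2(I;H^2)}\norm{\big(g,(\dt+\sigma_2D)g\big)}_{L^2(I;\cH^0)}.
\]
\end{lem}

\begin{proof}
We may take $I=[0,1]$ and extend $f,g$ to $\R^3$. Write $f=e^{-\sigma_1tD}f_*$ and $g=e^{-\sigma_2tD}g_*$. The norms on the right are those of $f_*$ in $H^1(I;H^2)$ and of $g_*$ in $H^1(I;\cH^0)$. We have $f_*(t)=f_*(0)+\int_0^11_{\{s<t\}}\dt f_*(s)\,ds$, and similarly for $g_*$. By Minkowski's inequality it is therefore enough to treat $f_*$ and $g_*$ that do not depend on time. In that case
\[
|\widehat{fg}(t,\xi)|=C\Big|\int e^{i(\sigma_2-\sigma_1)mt\xi_1'}\hat f_*(\xi')\hat g_*(\xi-\xi')\,d\xi'\Big|.
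\]
Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $\xi'_\perp$ give
\[
\int_\R|\widehat{fg}(t,\xi)|^2dt\ls\frac1m\int\br{\xi'}^{8/3}|\hat f_*(\xi')|^2|\hat g_*(\xi-\xi')|^2d\xi' .
\]
The Fourier weight of $\cH^0$ is $W(\xi)\sim\br{\xi_1}^{1/3}\br\xi^{1/3}$, and $W(\xi)^2\ls\br{\xi'}^{4/3}W(\xi-\xi')^2$. Multiply by $W(\xi)^2$ and integrate in $\xi$.
\end{proof}

\subsection{Interaction estimates}

\begin{prop}\label{p:int}
For every $\Theta=(\zeta,q)\in\X$ it holds that
\[
\cN(\Phi,\Theta)+\cN(\Theta,\Phi)\ls m^{-1/4}S\norm\Theta_\X .
\]
\end{prop}

\begin{proof}
Let $\norm\Theta_\X=1$. The first two terms of $\cN(\Phi,\Theta)$ contain the factor $\nabla\phi$, and they are $O(m^{-1/2}S)$ by \eqref{Phi}. In the third terms of $\cN(\Phi,\Theta)$ and $\cN(\Theta,\Phi)$ we substitute $\p_\pm\phi=Z^\pm-\frac12A\phi$. The contribution of $A\phi$ is $O(m^{-1/2}S)$, by \eqref{phismall}, \eqref{elem} and \eqref{prod1}. In view of \eqref{waves} and the Leibniz rule, it remains to estimate in $\cY^0$ the products
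\begin{equation}\label{three}
f\,\nabla^j\zeta\quad(f\text{ a wave},\ j=1,2),\qquad\nabla Z^+\otimes\p_-\zeta,\qquad Z^-\otimes\nabla\p_+\zeta .
\end{equation}

Let $I=I_n=[n,n+1]$ and $E_n=(1+n)^{1/4}$. The definition of $\norm\zeta_\E$ gives
\begin{equation}\label{local}
\norm\zeta_{L^\infty(I;\cH^2)}+\norm{\p_\pm\zeta}_{L^\infty(I;\cH^1)}+\norm{\dt\zeta}_{L^2(I;\cH^2)}+\norm{\Box\zeta}_{L^2(I;\cH^0)}\ls E_n .
\end{equation}
By \eqref{elem}, $\norm\cdot_{\cY^0}\ls\sum_{n\ge0}(1+n)\norm\cdot_{L^2(I_n;\cH^0)}$. So it suffices to bound each product in $L^2(I;\cH^0)$ by $Cm^{-1/4}Se^{-\lambda n/2}E_n$.

For the first product, apply Lemma \ref{l:null} with $\sigma_1=\pm1$ and $\sigma_2=0$. For the second, apply it with $\sigma_1=-1$ and $\sigma_2=1$, noting that $\p_+\p_-\zeta=\Box\zeta$. In both cases we even gain $m^{-1/2}$.

The third product needs more care, because $\nabla\Box\zeta$ is not controlled. Use the spectral projections of $(L,-i\p_1)$ to split $\zeta=\zeta^1+\zeta^2+\zeta^3$, according to the sets
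\[
\{a\le m^{1/2}\},\qquad\{a>m^{1/2},\ \kappa^2\le m^{1/2}a\},\qquad\{a>m^{1/2},\ \kappa^2>m^{1/2}a\}.
\]
By \eqref{spec}, each piece satisfies \eqref{local}. We write
\[
\p_+\zeta=\p_+\zeta^1+D\zeta^2+\big(\dt\zeta^2+\dt\zeta^3+D\zeta^3\big).
\]
The first term travels against $Z^-$, and the second is nearly at rest. More precisely, \eqref{spec} gives
\[
\norm{\p_-\nabla\p_+\zeta^1}_{0,0}\ls m^{1/4}\norm{\Box\zeta}_{0,0},\qquad\norm{\dt\nabla D\zeta^2}_{0,0}\ls m^{1/4}\norm{\dt\zeta}_{2,0}.
\]
Lemma \ref{l:null}, with $\sigma_1=1$ and with $\sigma_2=-1$ and $\sigma_2=0$ respectively, gives the required bound for these two terms.

For the last term we use $\norm{Z^-g}_{0,0}\ls\norm{Z^-}_{H^2}\norm g_{0,0}$. It is then enough to show that
\begin{equation}\label{high}
\norm{\dt\zeta^2+\dt\zeta^3}_{L^2(I;\cH^1)}+\norm{D\zeta^3}_{L^2(I;\cH^1)}\ls m^{-1/4}E_n .
\end{equation}
The bound for the time derivatives holds because $a^{1/2}\le m^{-1/4}a$ there. Let $w$ be the spectral representative of $\zeta^3$. Multiplying $w''+\kappa^2w=\Box w$ by $a\bar w$ gives
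\[
\int_Ia\kappa^2\abs w^2=\operatorname{Re}\int_Ia\,\Box w\,\bar w+\int_Ia\abs{w'}^2-\operatorname{Re}\big[aw'\bar w\big]_n^{n+1}.
\]
On the third set we have $a\le m^{-1/4}a^{1/2}\abs\kappa$, $a\le m^{-1/2}a^2$ and $\abs\kappa\ge m^{1/2}$. Therefore
\[
\int_Ia\kappa^2\abs w^2\ls m^{-1/2}\Big(\int_I\big(\abs{\Box w}^2+a^2\abs{w'}^2\big)+\sum_{t=n,n+1}a\big(\abs{w'}^2+\kappa^2\abs w^2\big)(t)\Big).
\]
Multiply by $W_0^2$, integrate in $\mu$ and use \eqref{local}. This proves \eqref{high}.
\end{proof}

\section{Proof of main theorems}\label{s:proof}

We first solve the Lagrangian problem.

\begin{thm}\label{t:lag}
If $\ep_0$ is small enough, then \eqref{lag} has a global solution $(\eta,p)=\bar\Psi+\Phi+\Theta$ with $\norm\Theta_\X\ls\ep$.
\end{thm}

\begin{proof}
Let $\mathbb B$ be the set of $\Theta=(\zeta,q)\in\X$ such that
\[
\zeta(0)=\zeta_0,\qquad\dt\zeta(0)=\zeta_1,\qquad\norm\Theta_\X\le\delta:=C_*\ep ,
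\]
where $C_*\ge1$ will be fixed below. This set is closed. It is nonempty for large $C_*$, by Lemma \ref{l:rest} and Proposition \ref{p:lin}. The implicit constants below do not depend on $C_*$, provided that $\delta$ is small.

\emph{Step 1: the nonlinear terms.} For $\Theta\in\mathbb B$ let $\Psi=(\eta,p)=\bar\Psi+\Phi+\Theta$ and $u=\dt\eta$. Then $\eta(0)=\eta_0$ and $u(0)=u_0$. Lemmas \ref{l:prod}, \ref{l:data} and \ref{l:slow}, together with \eqref{Phi}, give
\begin{equation}\label{flat}
\abs{\nabla\eta}_t+\norm{\nabla\eta(t)}_{L^\infty}\ls\delta .
\end{equation}
We expand $\cN(\Psi,\Psi)$ by the triangle inequality. By Proposition \ref{p:int} and \eqref{Phi},
\[
\cN(\Phi,\Phi)\ls m^{-1/4}S^2=\ep^2,\qquad\cN(\Phi,\Theta)+\cN(\Theta,\Phi)\ls\ep\norm\Theta_\X .
\]
By \eqref{N1} and Lemma \ref{l:slow}, $\cN(\bar\Psi,\Phi)+\cN(\Phi,\bar\Psi)\ls m^{-1/4}\ep S\le\ep^2$. The terms without $\Phi$ are $O(\delta^2)$ by \eqref{N1}. Hence $\cN(\Psi,\Psi)\ls\delta^2$. In the same way, $\cN(\Psi,\Theta_*)+\cN(\Theta_*,\Psi)\ls\delta\norm{\Theta_*}_\X$ for every $\Theta_*\in\X$. Lemma \ref{l:nonlin} now yields, for $\Theta,\Theta'\in\mathbb B$,
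\begin{equation}\label{Fest}
\norm{\cF(\Psi)}_\cY\ls\delta^2,\qquad\norm{\cF(\Psi)-\cF(\Psi')}_\cY\ls\delta\norm{\Theta-\Theta'}_\X .
\end{equation}

\emph{Step 2: the volume constraint.} Define
\[
\Xi(t):=\int_0^t\cA^Tu\,ds\in H_0^1,\qquad r:=\cR(\zeta-\Xi).
\]
By \eqref{piola} and $\det\nabla X_0=1$,
\begin{equation}\label{Xi}
\diverge\Xi=\det(I+\nabla\eta)-1,\qquad\diverge\big(D\Xi-\cA^TD\eta\big)=0 .
\end{equation}
Both $\Xi$ and $\cA^TD\eta$ lie in $H^1_0$. So every mollification of $D\Xi-\cA^TD\eta$ in $y_1$ belongs to $V$, and hence $\cR D\Xi=\cR(\cA^TD\eta)$. Since $\cR\phi=0$, we find
\[
\dt r=\cR(G-\dt\bar\eta),\qquad\p_-r=\cR\big((I-\cA^T)\p_-\eta-\p_-\bar\eta\big),\qquad\Box r=\cR(H-\Box\bar\eta).
\]
Also $r(0)=\cR\zeta_0$, and $\dt r(0)=\cR\zeta_1$ because $\cA_0^Tu_0\in V$. Lemma \ref{l:frac} shows that $r\in\E_{loc}$. With \eqref{embed} and Lemmas \ref{l:slow} and \ref{l:rest}, it gives
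\begin{equation}\label{rest}
\norm r_\E\ls\ep+\norm{\cF(\Psi)}_\cY .
\end{equation}

\emph{Step 3: the momentum equation.} Put
\[
f:=F-(\Box-\Delta\dt)(\bar\eta+r)+\tfrac14A^2\phi .
\]
By \eqref{rest}, \eqref{Phi} and Lemma \ref{l:slow}, $\norm f_{\cY^0}\ls\ep+\norm{\cF(\Psi)}_\cY$. Let $w$ be the solution, given by Proposition \ref{p:lin}, of
\[
\Box w+A\dt w=\cP f,\qquad(w,\dt w)|_{t=0}=(\cQ\zeta_0,\cQ\zeta_1).
\]
Define $\tilde\Theta=(\tilde\zeta,\tilde q)$ by $\tilde\zeta:=r+w$ and $\nabla\tilde q:=(I-\cP)(f+\Delta\dt w)$. Then $\tilde\zeta$ has the initial data $(\zeta_0,\zeta_1)$, and $\Box w-\Delta\dt w+\nabla\tilde q=f$. Adding the last equation of \eqref{phieq}, we get
\begin{equation}\label{newmom}
(\Box-\Delta\dt)(\bar\eta+\phi+\tilde\zeta)+\nabla(\pi+\tilde q)=F .
\end{equation}

\emph{Step 4: contraction.} By \eqref{lin}, \eqref{rest} and \eqref{Fest}, $\|\tilde\Theta\|_\X\le C(\ep+\delta^2)$. The pair $\tilde\Theta$ depends on $\Theta$ only through $\cF(\Psi)$, and it does so in an affine way. So the same estimates give
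\[
\|\tilde\Theta-\tilde\Theta'\|_\X\le C\delta\norm{\Theta-\Theta'}_\X .
\]
Fix $C_*\ge2C$ and then take $\ep_0$ small. The map $\Theta\mapsto\tilde\Theta$ is then a contraction of $\mathbb B$.

At its fixed point, \eqref{newmom} is the first equation of \eqref{lag}. Applying $\cR$ to $\zeta=r+w$ gives $\cR\zeta=r=\cR\zeta-\cR\Xi$. Thus $\Xi\in V$, and \eqref{Xi} shows that $\det(I+\nabla\eta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\eta,p)$ be given by Theorem \ref{t:lag}. The matrix $\nabla\eta$ is continuous, by the proof of \eqref{prod1}. By \eqref{flat} and \eqref{diffeo}, $X(t)=Id+\eta(t)$ is a volume preserving diffeomorphism of $\bar\Omega$. Since $u$ is bounded, the map $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz. Define
\[
(v,h,P):=(u,D\eta,p)\circ X^{-1},\qquad\text{so that}\quad B\circ X=DX .
\]
Under composition with $X$, the operators $\nabla$, $\dt+v\cdot\nabla$ and $B\cdot\nabla$ become $\cA\nabla$, $\dt$ and $D$. Hence the first equation of \eqref{lag} is the momentum equation, and $\dt D\eta=Du$ is the induction equation. By \eqref{piola}, $\diverge v=\diverge h=0$. The boundary and initial conditions hold by construction.

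By \eqref{flat} and \eqref{prod1},
\[
\norm{(v,h)}_{H^1}+\tau^{1/4}\norm{(v,h)}_{L^\infty}\ls\sum_\pm\norm{\p_\pm\eta}_{1,t},\qquad\norm v_{H^2}+\tau^{1/4}\norm{\nabla v}_{L^\infty}\ls\norm u_{2,t}.
\]
Moreover $\norm{\nabla P}_{L^2}\ls\norm{\nabla p}_{L^2}$, and then the equations show that $\dt v$ and $\dt h$ belong to $L^2(0,T;L^2)$ for every $T$. Thus we have a global strong solution. The estimate \eqref{decay} follows from $\cD(\bar\eta+\zeta)\ls\ep$ and from the bound $\norm{\p_\pm\phi}_{2,t}\ls\tau^{1/3}Se^{-\lambda t/2}$.

For uniqueness, let $(v',h')$ be another strong solution with the same data, and put $(U,b)=(v'-v,h'-h)$ and $B'=me_1+h'$. Then
\begin{align*}
\dt U+v'\cdot\nabla U-B'\cdot\nabla b-\Delta U+\nabla(P'-P)&=b\cdot\nabla h-U\cdot\nabla v,\\
\dt b+v'\cdot\nabla b-B'\cdot\nabla U&=b\cdot\nabla v-U\cdot\nabla h .
\end{align*}
Test these equations with $U$ and $b$, and add. The terms with $v'$ and $B'$ cancel, because these fields are solenoidal and $v'=U=0$ on $\p\Omega$. We get
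\[
\frac12\frac d{dt}\norm{(U,b)}_{L^2}^2+\norm{\nabla U}_{L^2}^2\le\norm{\nabla v}_{L^\infty}\norm{(U,b)}_{L^2}^2+2\norm{\nabla h}_{L^3}\norm U_{L^6}\norm b_{L^2}.
\]
Now $\cH^0\subset H^{1/3}(\R;H^{1/3}(\omega))\subset L^3$, so $\norm{\nabla h}_{L^3}\ls\norm{D\eta}_{1,0}$ is bounded. Also $\norm U_{L^6}\ls\norm{\nabla U}_{L^2}$, and $\norm{\nabla v}_{L^\infty}$ is locally integrable in time. Gronwall's lemma gives $U=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For each $t$, the field $\eta(t)-\eta_0=\int_0^tu\,ds$ belongs to $H^2$, and so it tends to zero at infinity. Thus $\eta(t,y_1,y_\perp)$ tends to $0$ as $y_1\to-\infty$, and to $\eta_+(y_\perp)$ as $y_1\to+\infty$.

Suppose that $\norm v_{L^\infty}=\norm u_{L^\infty}$ is integrable in time. Then $\eta(t)$ converges uniformly to a field $\eta_\infty$, which has the same two limits in $y_1$. But $\norm{D\eta(t)}_{L^\infty}=\norm{h(t)}_{L^\infty}\to0$, so $\eta_\infty$ does not depend on $y_1$. Hence $\eta_+\equiv0$, a contradiction. The second integral diverges too, since $v=0$ on $\p\Omega$ implies $\norm v_{L^\infty}\ls\norm{\nabla v}_{L^\infty}$.
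\end{proof}

\appendix
\section{Analytic tools}\label{app}

\subsection{Stokes elliptic estimates}
We first note that $V\subset L^2_\sigma$. Indeed, if $\nabla\psi\in L^2$, then its part with $\abs{\xi_1}>\delta$ is the gradient of an $H^1$ function. This part is orthogonal to $V$, and we let $\delta\to0$. Since $V$ contains the solenoidal test fields, it is dense in $L^2_\sigma$.

\begin{lem}\label{l:stokes}
Let $0\le r\le2$. Suppose that $w\in H_0^1$, $\diverge w\in H^{r+1}$ and $-\Delta w+\nabla\pi=f\in H^r$. Then
\[
\norm w_{H^{r+2}}+\norm{\nabla\pi}_{H^r}\ls\norm f_{H^r}+\norm{\diverge w}_{H^{r+1}}+\norm w_{H^1}.
\]
Moreover, $\cP$ is bounded on $H^r$ for $0\le r\le1$.
\end{lem}

\begin{proof}
In a bounded smooth domain the estimate is Cattabriga's theorem \cite[Section IV.6]{Ga}, with interpolation for non-integer $r$. Cover $\Omega$ by translates $O_i$ of finitely many such subdomains, with bounded overlap and with a subordinate partition of unity $\chi_i$ on $\bar\Omega$. Apply the theorem to $(\chi_iw,\chi_i(\pi-c_i))$, where $c_i$ is the mean of $\pi$ on $O_i$, and sum the squares. For $r=0$ the commutators are controlled because $\norm{\pi-c_i}_{L^2(O_i)}\ls\norm{(f,\nabla w)}_{L^2(O_i)}$. For $0<r\le1$ they are controlled by the case $r=0$, and for $1<r\le2$ by the case $r=1$.

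The same localization of the $H^2$ estimate for the Neumann problem shows that $\cP$ is bounded on $H^1$. Interpolation completes the proof.
\end{proof}

In particular, $A$ is the self-adjoint operator associated with the Dirichlet integral on $V$.

\subsection{Fractional powers}
We write $\operatorname{Dom}$ for the domain of an operator. For the Dirichlet Laplacian, with equivalent norms,
\begin{equation}\label{fuji}
\operatorname{Dom}L^{r/2}=H^r\quad(0\le r<\tfrac12),\qquad\operatorname{Dom}L^{r/2}=H^r\cap H_0^1\quad(1\le r<\tfrac52).
\end{equation}
On a bounded smooth domain or an interval this is Fujiwara's theorem \cite{Fu} for $r\le2$, and elliptic regularity gives the range $2<r<5/2$. The Fourier transform in the unbounded variables carries it over to $\Omega$. The passage to the Stokes operator follows Fujita and Morimoto \cite{FM}.

\begin{lem}\label{l:frac}
\begin{enumerate}
\item For $0\le r\le2$ and for $r=7/3$, we have $\operatorname{Dom}A^{r/2}=\operatorname{Dom}L^{r/2}\cap L^2_\sigma$, with equivalent norms.
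\item $\cQ$ and $\cR$ are bounded on $H^2\cap H^1_0$. They extend to bounded operators on $L^2$, and $\cR=0$ on $L^2_\sigma$.
\item Uniformly in $t$, the operators $\cP,\cQ,\cR$ are bounded for $\norm\cdot_{0,t}$, and $\cQ,\cR$ are bounded on $\cH^j\cap H_0^1$ for $\norm\cdot_{j,t}$, $j=1,2$. Moreover,
\begin{equation}\label{Rdiv}
\norm{\cR G}_{2,t}\ls\norm G_{1,t}+\norm{\diverge G}_{1,t}\qquad\text{for }G\in H_0^1 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For $G\in H_0^1$ and $\varphi\in L^2$,
\[
(\cQ G,\varphi)=(\nabla\cQ G,\nabla A^{-1}\cP\varphi)=(\nabla G,\nabla A^{-1}\cP\varphi)=-(G,\Delta A^{-1}\cP\varphi).
\]
By Lemma \ref{l:stokes}, $\cQ$ therefore extends to a bounded map from $L^2$ to $L^2_\sigma$. It is the identity on $V$, and hence on $L^2_\sigma$.

The field $\cR G\in H^1_0$ is orthogonal to $V$. By de Rham's theorem it solves the Stokes system with $f=0$ and with divergence $\diverge G$. Hence
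\begin{equation}\label{R2}
\norm{\cR G}_{H^{r+2}}\ls\norm{\diverge G}_{H^{r+1}}+\norm G_{H^1},\qquad r=0,\tfrac13 .
\end{equation}
This proves (2). Applying \eqref{R2} to $J_t^{2/3}G$ and $J_t^{1/3}G$ proves \eqref{Rdiv}.

By interpolation, $\cQ$ maps $\operatorname{Dom}L^{r/2}$ boundedly into $\operatorname{Dom}A^{r/2}$ for $0\le r\le2$, and the inclusion is bounded in the opposite direction. This gives (1) for $r\le2$. Next, $w\in\operatorname{Dom}A$ lies in $\operatorname{Dom}A^{7/6}$ exactly when $\cP\Delta w\in H^{1/3}$. By Lemma \ref{l:stokes} this is equivalent to $w\in H^{7/3}$, which gives (1) for $r=7/3$. The rest of (3) follows from these bounds and \eqref{fuji}, since all the operators commute with $J_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H. Abidi, P. Zhang. On the global solution of a 3-D MHD system with initial data near equilibrium. \emph{Comm. Pure Appl. Math.} 70 (2017). arXiv:1511.02978.

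\bibitem{Al} S. Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations} 14 (1989).

\bibitem{BSS} C. Bardos, C. Sulem, P.-L. Sulem. Longtime dynamics of a conductive fluid in the presence of a strong magnetic field. \emph{Trans. Amer. Math. Soc.} 305 (1988).

\bibitem{CL} Y. Cai, Z. Lei. Global well-posedness of the incompressible magnetohydrodynamics. \emph{Arch. Ration. Mech. Anal.} 228 (2018).

\bibitem{DM} R. Danchin, P. B. Mucha. A Lagrangian approach for the incompressible Navier--Stokes equations with variable density. \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem{DZ} W. Deng, P. Zhang. Large time behavior of solutions to 3-D MHD system with initial data near equilibrium. \emph{Arch. Ration. Mech. Anal.} 230 (2018).

\bibitem{FM} H. Fujita, H. Morimoto. On fractional powers of the Stokes operator. \emph{Proc. Japan Acad.} 46 (1970).

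\bibitem{Fu} D. Fujiwara. Concrete characterization of the domains of fractional powers of some elliptic differential operators of the second order. \emph{Proc. Japan Acad.} 43 (1967).

\bibitem{Ga} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems.} 2nd ed., Springer, 2011.

\bibitem{GWYY} J. Gao, J. Wu, Z.-A. Yao, X. Yin. Global uniform regularity for the 3D incompressible MHD equations with slip boundary condition near an equilibrium. arXiv:2408.14123.

\bibitem{GT} Y. Guo, I. Tice. Decay of viscous surface waves without surface tension in horizontally infinite domains. \emph{Anal. PDE} 6 (2013), 1429--1533.

\bibitem{HXY} L.-B. He, L. Xu, P. Yu. On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves. \emph{Ann. PDE} 4 (2018).

\bibitem{HuXY} F. Huang, Z. Xin, T. Yang. Contact discontinuity with general perturbations for gas motions. \emph{Adv. Math.} 219 (2008).

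\bibitem{JJ} F. Jiang, S. Jiang. On magnetic inhibition theory in 3D non-resistive magnetohydrodynamic fluids: global existence of large solutions. \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{KM} S. Klainerman, M. Machedon. Space-time estimates for null forms and the local existence theorem. \emph{Comm. Pure Appl. Math.} 46 (1993).

\bibitem{LXZ} F. Lin, L. Xu, P. Zhang. Global small solutions of 2-D incompressible MHD system. \emph{J. Differential Equations} 259 (2015).

\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang, Z. Zhang. Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion. \emph{J. Funct. Anal.} 267 (2014).

\bibitem{RXZ} X. Ren, Z. Xiang, Z. Zhang. Global well-posedness for the 2D MHD equations without magnetic diffusion in a strip domain. \emph{Nonlinearity} 29 (2016), 1257--1291.

\bibitem{TW} Z. Tan, Y. Wang. Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems. \emph{SIAM J. Math. Anal.} 50 (2018). arXiv:1509.08349.

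\bibitem{W} Y. Wang. Anisotropic decay and global well-posedness of viscous surface waves without surface tension. arXiv:1911.03812.

\bibitem{WZ} D. Wei, Z. Zhang. Global well-posedness of the MHD equations in a homogeneous magnetic field. \emph{Anal. PDE} 10 (2017), 1361--1406.

\bibitem{XZ} L. Xu, P. Zhang. Global small solutions to three-dimensional incompressible magnetohydrodynamical system. \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{Z} T. Zhang. Global solutions to the 2D viscous, non-resistive MHD system with large background magnetic field. \emph{J. Differential Equations} 260 (2016).

\end{thebibliography}

\end{document}
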